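\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{propo}{{\bf Proposition}}[section]
\newtheorem{coro}[propo]{{\bf Corollary}}
\newtheorem{lemma}[propo]{{\bf Lemma}}
\newtheorem{theor}[propo]{{\bf Theorem}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\bigskip}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}

\begin{document}

\vspace*{1.0in}

\begin{center} A SHORT PROOF OF THE DECOMPOSITION THEOREM\\ FOR SOLVABLE LIE $A$-ALGEBRAS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
A Lie $A$-algebra is a finite-dimensional Lie algebra with no non-abelian nilpotent subalgebra. Towers proved that a solvable Lie $A$-algebra, over any field, splits over every term of its derived series, and so is a vector space direct sum of abelian subalgebras. He also showed that each ideal is the sum of its intersections with these subalgebras.
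\par
We give a short proof of this theorem, together with the accompanying descriptions of Cartan subalgebras, centres and the nilradical. The idea is to write the projection onto the last non-zero derived term as an explicit polynomial in inner derivations, by means of a determinant. Only Engel's Theorem and linear algebra are assumed.
\end{abstract}

\section{Introduction}

By a Lie {\em $A$-algebra} we mean a finite-dimensional Lie algebra in which every nilpotent subalgebra is abelian. The name comes from the finite groups with abelian Sylow subgroups, whose structure in the soluble case was investigated by Hall and by Taunt \cite{taunt}. The Lie algebras are central to the description by Premet and Semenov \cite{ps} of varieties of residually finite Lie algebras; further history can be found in \cite{Aalg}. Leibniz and Poisson analogues are considered in \cite{leib} and \cite{pois}.
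\par
A subalgebra $C$ of $L$ is a {\em supplement} to an ideal $V$ if $L = V + C$, and a {\em complement} if also $V \cap C = 0$. We say that $L$ {\em splits} over $V$ if a complement exists. The derived series is $L^{(0)} = L$, $L^{(i+1)} = [L^{(i)},L^{(i)}]$, and $L^2 = L^{(1)}$. The following statement collects the main structural results of Towers \cite[Section 3]{Aalg}.

\begin{theor}\label{t:main} {\rm (Towers)}
Over an arbitrary field, let $L$ be a solvable Lie $A$-algebra with $L^{(n)} \neq 0 = L^{(n+1)}$, and let $N$ be its nilradical.
\begin{itemize}
\item[(i)] Every $L^{(i)}$ has a complement in $L$.
\item[(ii)] For $i \geq 0$, a subalgebra of $L^{(i)}/L^{(i+2)}$ is a Cartan subalgebra if and only if it is a complement to $L^{(i+1)}/L^{(i+2)}$.
\item[(iii)] There are abelian subalgebras $A_0, \ldots, A_n$ with $L^{(i)} = A_n \dotplus \cdots \dotplus A_i$ for $0 \leq i \leq n$.
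\item[(iv)] Every ideal $K$ of $L$ satisfies $K = (K \cap A_n) \dotplus \cdots \dotplus (K \cap A_0)$.
\item[(v)] $N = A_n \oplus (N \cap A_{n-1}) \oplus \cdots \oplus (N \cap A_0)$, the summand $N \cap A_i$ is the centre of $L^{(i)}$, and each minimal ideal of $L$ lies in one of the summands.
\item[(vi)] The centre of $L$ meets $L^2$ trivially.
\end{itemize}
\end{theor}

In \cite{Aalg} the splitting comes from the Fitting decomposition of $L$ relative to a Cartan subalgebra of $L^{(n-1)}$. It therefore depends on the existence of Cartan subalgebras in solvable Lie algebras over arbitrary fields (see \cite{barnes}, \cite{wint}). Parts (iv) and (vi) are proved by two separate minimal counter-example arguments, both of which need the fact that factor algebras of $A$-algebras are $A$-algebras \cite[Lemma 1]{ps}. Towers later extended the theorem to complemented algebras \cite{comp}, quasi-$A$-algebras \cite{cert} and Leibniz $A$-algebras \cite{leib}, along similar lines. In \cite{cert}, part (ii) is obtained from \cite[Theorem 4.4.1.1]{wint}, and (vi) is deduced from it.
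\par
Our purpose is to replace these arguments by one calculation. If $C$ is a minimal supplement to $L^{(n)}$, where $n \geq 1$, we find commuting elements $x_{ij} \in C$ for which the operator
$$ \bigl( 1 - \det(\delta_{ij}1 - \ad x_{ij}) \bigr)^2 $$
is the identity on $L^{(n)}$ and zero on $C$. Then $C$ is a complement, and the associated projection visibly preserves every ideal and kills the centre. Neither the existence theorem for Cartan subalgebras nor closure under factor algebras is needed.
\par
The two devices involved are old. The determinant is the one in the usual proof of Nakayama's Lemma \cite[Proposition 2.4 and Corollary 2.5]{am}. Shrinking a supplement to an Engel subalgebra is a Frattini argument of the kind due to Barnes \cite{barnes}, and minimal supplements are used for $A$-algebras in \cite[Lemma 2.2]{leib} to prove closure under factor algebras. What is offered here is their combination, and both are proved in full.
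\par
Section two contains the two lemmas on which everything rests, and section three deduces Theorem \ref{t:main}. Section four, which is not needed for that theorem, gives brief proofs of two further results of \cite{Aalg}.
\par
All algebras are finite-dimensional over an arbitrary field. We write $\dotplus$ for a direct sum of subspaces, $\oplus$ for a direct sum of algebras, $Z(L)$ for the centre, and $(\ad x)(y) = [x,y]$. The {\em normaliser} of a subalgebra $E$ is $N_L(E) = \{y \in L : [E,y] \subseteq E\}$, and a {\em Cartan subalgebra} is a nilpotent subalgebra equal to its normaliser. Engel's Theorem \cite[Chapter II]{jac} is used in both of its usual forms: a Lie algebra of nilpotent operators on a non-zero space annihilates a non-zero vector, and a Lie algebra in which every $\ad x$ is nilpotent is itself nilpotent.

\section{Preliminary results}

The first two results hold in every Lie algebra. We begin with minimal supplements; for the splitting only the case $U = 0$ is required.

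\begin{lemma}\label{l:min}
Let $M$ be an ideal and $U$ a subalgebra of $L$, and let $C$ be minimal among the supplements to $M^2$ that contain $U$. If $x \in C \cap M$ and $[x,U] = 0$, then $\ad x$ is nilpotent on $C$.
\end{lemma}
\begin{proof}
For large $k$ we have $C = C_0 \dotplus C_1$, where $C_0$ and $C_1$ are the kernel and image of $(\ad x)^k$ on $C$. Here $C_0$ contains $U$, and is a subalgebra by Leibniz's rule. Since $C_1 \subseteq [x,[x,C]] \subseteq M^2$, the subalgebra $C_0$ is still a supplement to $M^2$. Hence $C_0 = C$.
\end{proof}

Next comes the main step.

\begin{lemma}\label{l:det}
Let $M$ be an ideal of $L$ for which $V = M^2$ is abelian, and let $C$ be a supplement to $V$ for which $E = C \cap M$ is abelian. Then
\begin{itemize}
\item[(i)] $L = V \dotplus C$;
\item[(ii)] $C = N_L(E)$; and
\item[(iii)] $K = (K \cap V) \dotplus (K \cap C)$ for every ideal $K$ of $L$.
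\end{itemize}
\end{lemma}
\begin{proof}
We have $M = V + E$ with both summands abelian, so $V = M^2 = [E,V]$. Thus, if $v_1, \ldots, v_r$ is a basis of $V$, there are $x_{ij} \in E$ such that
$$ v_i = \sum_{j=1}^r [x_{ij},v_j] \qquad (1 \leq i \leq r). $$
The entries of the matrix $T = (\delta_{ij}1 - \ad x_{ij})$ are operators on $L$, and they commute because $E$ is abelian. The equations say that $T$ annihilates the column $(v_1, \ldots, v_r)^t$. Multiplying by the adjugate of $T$, we see that the operator $\det T$ annihilates $V$. (If $r = 0$, take $\det T = 1$.) So
$$ \theta = 1 - \det T $$
is the identity on $V$, and is a polynomial without constant term in the $\ad x_{ij}$.
\par
Any such polynomial maps $N_L(E)$ into $E$, and $E$ to $0$. Hence $\theta^2$ is the identity on $V$ and zero on $N_L(E)$, so $V \cap N_L(E) = 0$. As $C \subseteq N_L(E)$ and $L = V + C$, this proves (i) and (ii), and shows that $\theta^2$ is the projection onto $V$ along $C$. Every ideal is invariant under $\theta^2$, which gives (iii).
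\end{proof}

For $A$-algebras the first lemma supplies the hypothesis of the second.

\begin{coro}\label{c:comp}
Let $M$ be an ideal of a Lie $A$-algebra $L$, with $M^2$ abelian. Then every minimal supplement $C$ to $M^2$ is a complement.
\end{coro}
\begin{proof}
By Lemma \ref{l:min} with $U = 0$ and Engel's Theorem, $C \cap M$ is nilpotent, and hence abelian. Now apply Lemma \ref{l:det}(i).
\end{proof}

\section{Decomposition results}

In this section $L$, $n$ and $N$ are as in Theorem \ref{t:main}. Note that if $B$ is a complement to $L^{(k)}$ then the natural map $B \to L/L^{(k)}$ is an isomorphism, so
\begin{equation}\label{e:der}
B^{(i)} = B \cap L^{(i)} \quad \hbox{and} \quad L^{(i)} = L^{(k)} \dotplus B^{(i)} \qquad (0 \leq i \leq k).
\end{equation}
We start with parts (i) and (ii) of Theorem \ref{t:main}.

\begin{theor}\label{t:split}
There is a chain of subalgebras $L = B_{n+1} \supseteq B_n \supseteq \cdots \supseteq B_0 = 0$ with $L = L^{(i)} \dotplus B_i$ for each $i$. Furthermore, for $i \geq 0$, the complements to $H^2$ in $H = L^{(i)}/L^{(i+2)}$ are exactly the Cartan subalgebras of $H$.
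\end{theor}
\begin{proof}
Suppose that $B = B_{i+1}$ has been found, where $1 \leq i \leq n$. It is an $A$-algebra with $B^{(i+1)} = 0$, so Corollary \ref{c:comp}, applied to its ideal $B^{(i-1)}$, gives a subalgebra $B_i$ with $B = B^{(i)} \dotplus B_i$. By (\ref{e:der}), $L = L^{(i+1)} \dotplus B^{(i)} \dotplus B_i = L^{(i)} \dotplus B_i$. This constructs the chain.
\par
As $L$ splits over $L^{(i+2)}$, the algebra $H$ embeds in $L$ and so is an $A$-algebra. Also $H^2$ is abelian, and we use the lemmas in $H$ with $M = H$. A complement to $H^2$ is abelian, and equals its normaliser by Lemma \ref{l:det}(ii), so it is a Cartan subalgebra.
\par
Conversely, let $U$ be a Cartan subalgebra of $H$, necessarily abelian, and let $C$ be minimal among the supplements to $H^2$ containing $U$. By Lemma \ref{l:min}, $U$ acts on $C/U$ by nilpotent operators. It annihilates no non-zero vector there, since $N_H(U) = U$, so $C = U$ by Engel's Theorem. Thus $U$ is an abelian supplement, and hence a complement by Lemma \ref{l:det}(i).
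\end{proof}

Now fix {\em any} chain as in Theorem \ref{t:split}, and put
$$ A_i = B_{i+1}^{(i)} = B_{i+1} \cap L^{(i)} \qquad (0 \leq i \leq n). $$
Every decomposition constructed in \cite[Corollary 3.2]{Aalg} arises in this way.

\begin{coro}\label{c:decomp}
For $0 \leq i \leq n$, $A_i$ is an abelian ideal of $B_{i+1}$, and
$$ B_{i+1} = A_i \dotplus B_i, \qquad L^{(i)} = A_n \dotplus \cdots \dotplus A_i. $$
\end{coro}
\begin{proof}
By (\ref{e:der}), $A_i^2 = B_{i+1}^{(i+1)} = 0$ and $L^{(i)} = L^{(i+1)} \dotplus A_i$. The formula for $B_{i+1}$ comes from intersecting $L = L^{(i)} \dotplus B_i$ with $B_{i+1}$.
\end{proof}

That is part (iii) of Theorem \ref{t:main}. The next result gives the remaining parts.

\begin{theor}\label{t:ideals}
With this notation,
\begin{itemize}
\item[(i)] $K = (K \cap A_n) \dotplus \cdots \dotplus (K \cap A_0)$ for every ideal $K$ of $L$;
\item[(ii)] $N = A_n \oplus (N \cap A_{n-1}) \oplus \cdots \oplus (N \cap A_0)$;
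\item[(iii)] $Z(L^{(i)}) = N \cap A_i$ for $0 \leq i \leq n$, and in particular $Z(L) \cap L^2 = 0$; and
\item[(iv)] every minimal ideal of $L$ lies in some $N \cap A_i$.
\end{itemize}
\end{theor}
\begin{proof}
For $1 \leq j \leq n$, apply Lemma \ref{l:det} in $B_{j+1}$ with $M = B_{j+1}^{(j-1)}$ and $C = B_j$. Here $V = A_j$ and, by (\ref{e:der}), $E = B_j \cap L^{(j-1)} = A_{j-1}$. For every ideal $K$ of $L$ we obtain
\begin{equation}\label{e:step}
K \cap B_{j+1} = (K \cap A_j) \dotplus (K \cap B_j), \qquad B_j = N_{B_{j+1}}(A_{j-1}).
\end{equation}
\par
(i) Use the first equation in (\ref{e:step}) for $j = n, \ldots, 1$, and note that $B_1 = A_0$.
\par
(ii) This is (i) for the ideal $N$, which is abelian and contains $A_n = L^{(n)}$.
\par
(iii) The abelian ideal $Z(L^{(i)})$ of $L$ lies in $N$. It centralises $A_{j-1}$ whenever $j > i$, so the second equation in (\ref{e:step}), for $j = n, \ldots, i+1$, places it in $B_{i+1} \cap L^{(i)} = A_i$.
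\par
Conversely, let $i \leq j \leq n$. Then $N \cap B_{j+1}$ and $A_j$ are abelian ideals of $B_{j+1}$, so their sum is nilpotent, and hence abelian. Since $A_i \subseteq B_{j+1}$, this gives $[N \cap A_i, A_j] = 0$. Summing over $j$ yields $N \cap A_i \subseteq Z(L^{(i)})$. Lastly, $Z(L) \cap L^2 \subseteq A_0 \cap L^2 = 0$.
\par
(iv) A minimal ideal $W$ is abelian, so lies in $N$. By (i), some $W \cap A_i$ is non-zero. By (iii) this intersection is the ideal $W \cap Z(L^{(i)})$, so it is all of $W$.
\end{proof}

The proof of Theorem \ref{t:main} is now complete.
\par
Note that, once the chain is given, the proof of Theorem \ref{t:ideals}(i) makes no use of the $A$-algebra hypothesis. Such a chain exists in every solvable Lie algebra that splits over all terms of its derived series (see the proof of \cite[Corollary 2.5]{cert}), so the ideals of all these algebras decompose in the same way. In \cite[Theorem 3.5(i)]{cert} this is stated for quasi-$A$-algebras, which form a smaller class by \cite[Example 4.2]{cert}.

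\section{Strongly solvable and monolithic Lie $A$-algebras}

Recall that $L$ is {\em strongly solvable} when $L^2$ is nilpotent. Minimal supplements also lead quickly to the description in \cite[Theorem 4.5]{Aalg} of the maximal nilpotent subalgebras in this case.

\begin{theor}\label{t:maxn}
For each maximal nilpotent subalgebra $U$ of a strongly solvable Lie $A$-algebra $L$ there is a Cartan subalgebra $C$ of $L$ with $U = (U \cap L^2) \oplus (U \cap C)$.
\end{theor}
\begin{proof}
Both $U$ and $V = L^2$ are abelian. Let $D$ be minimal among the supplements to $V$ containing $U$. For $u \in U$ and $v \in D \cap V$, the operator $\ad(u+v)$ maps $D$ into $D \cap V$. There it agrees with $\ad u$, which is nilpotent by Lemma \ref{l:min}. So the subalgebra $U + (D \cap V)$ is nilpotent, and $D \cap V \subseteq U$ by maximality.
\par
Take a minimal supplement $C$ to $V$ inside $D$. It is a complement by Corollary \ref{c:comp}, and so a Cartan subalgebra by Theorem \ref{t:split}. Now intersect $D = (D \cap V) \dotplus C$ with $U$.
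\end{proof}

Finally, $L$ is {\em monolithic} if it has just one minimal ideal. We recover \cite[Theorem 5.1(iv)]{Aalg}.

\begin{theor}\label{t:mon}
In a monolithic solvable Lie $A$-algebra $L$, the centraliser $K$ of the minimal ideal $W$ is the nilradical $N$.
\end{theor}
\begin{proof}
As $N$ is abelian and contains $W$, we have $N \subseteq K$ and $W \subseteq Z(K)$. Theorem \ref{t:ideals}(iii), applied to $K$, gives $W \cap K^2 = 0$. But $K^2$ is an ideal of $L$, so $K^2 = 0$ and $K \subseteq N$.
\end{proof}

\end{document}
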